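\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the rate of convergence]{A short proof of the vanishing viscosity rate for subquadratic state-constraint Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Tu proved that, for nonnegative Lipschitz data vanishing on the boundary, the large solutions of $u^\eps+|Du^\eps|^p-\eps\Delta u^\eps=f$, $1<p\le 2$, converge to the first-order state-constraint solution at the rate $\mathcal{O}(\sqrt\eps)$, up to an explicit boundary layer term. We give a short, self-contained proof of this theorem, including the boundary layer term. One explicit barrier on a ball of radius comparable to $\sqrt\eps$ settles the estimate near the boundary. The rest is the doubling of variables with a plain quadratic penalty. No gradient bound, blow-up asymptotics or approximation of the data is needed.
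\end{abstract}

\maketitle

\section{Introduction}

\subsection{Settings}
Let $\Omega\subset\R^n$ be a bounded domain with $\rmC^2$ boundary, and write $d(x)=\mathrm{dist}(x,\partial\Omega)$. Fix $1<p\le 2$ and a Lipschitz function $f$ on $\overline\Omega$. For $\eps>0$, we denote by $u^\eps\in\rmC^2(\Omega)$ the \emph{large solution} of
\begin{equation}\label{eq:PDEeps}
\begin{cases}
u^\eps+|Du^\eps|^p-\eps\Delta u^\eps=f &\text{in }\Omega,\\
u^\eps(x)\to+\infty &\text{as } d(x)\to0,
\end{cases}\tag{PDE$_\eps$}
\end{equation}
and by $u\in\rmC(\overline\Omega)$ the viscosity solution of the state-constraint problem
\begin{equation}\label{eq:PDE0}
\begin{cases}
u+|Du|^p\le f &\text{in }\Omega,\\
u+|Du|^p\ge f &\text{on }\overline\Omega.
\end{cases}\tag{PDE$_0$}
\end{equation}
Both solutions exist and are unique, by \cite{LL} and \cite{CDL,Soner} respectively. They are the value functions of a stochastic and a deterministic control problem in which the state may not leave the domain. Since $u$ is bounded and $u^\eps$ is not, an estimate of $u^\eps-u$ on all of $\Omega$ has to contain a term that is singular at $\partial\Omega$.

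\subsection{Relevant literature}
State constraints for first-order equations go back to Soner \cite{Soner} and Capuzzo-Dolcetta and Lions \cite{CDL}. Lasry and Lions \cite{LL} solved \eqref{eq:PDEeps} and found the blow-up rate of its solution. For problems without blow-up, the rate $\mathcal{O}(\sqrt\eps)$ and its proof by doubling variables are classical; see Crandall and Lions \cite{CL}.

The rate for \eqref{eq:PDEeps} is due to Han and Tu \cite{HT}, whose proof is the only one we know of. They deduce the lower bound from the known rate for the Dirichlet problem. For the upper bound, they build a global supersolution from a $\rmC^2$ extension of $d$ and use it to estimate an auxiliary large solution in a collar of $\partial\Omega$. They then treat compactly supported $f$ by doubling variables with an extra singular penalty, which requires the blow-up rate of $u^\eps$ and a Lipschitz bound on $u$. Finally, they truncate a general $f$ and use the stability of both problems with respect to the data. Dutta, Nguyen and Tu \cite{DNT} adapted the upper bound to $p>2$, where $u^\eps$ is bounded, and proved a lower bound in that range by sup-convolution.

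\subsection{Main results}
Set
\[
\alpha=\frac{2-p}{p-1}\ge 0,\qquad\text{so that}\qquad (p-1)(\alpha+1)=1,\qquad p(\alpha+1)=\alpha+2 .
\]
We give a new proof of the following result, which is \cite[Theorem 1.1]{HT}.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^n$ be a bounded domain with $\rmC^2$ boundary and let $1<p\le2$. Suppose that $f$ is Lipschitz, $f\ge0$ in $\Omega$ and $f=0$ on $\partial\Omega$. Then there is a constant $C$ such that, for all $\eps\in(0,1)$ and $x\in\Omega$,
\begin{align*}
-C\sqrt\eps&\le u^\eps(x)-u(x)\le C\left(\sqrt\eps+\frac{\eps^{\alpha+1}}{d(x)^\alpha}\right), &&1<p<2,\\
-C\sqrt\eps&\le u^\eps(x)-u(x)\le C\left(\sqrt\eps+\eps|\log d(x)|\right), &&p=2.
\end{align*}
The constant depends only on $n$, $p$, the Lipschitz constant of $f$ and an interior ball radius of $\Omega$.
\end{thm}

\begin{rem}
The proof keeps the singular term out of the doubling argument. A point within distance $\mathcal{O}(\sqrt\eps)$ of $\partial\Omega$ lies in an interior ball of radius comparable to $\sqrt\eps$ on which $f=\mathcal{O}(\sqrt\eps)$. A radial barrier on this ball gives the upper bound at that point directly. In particular, $u^\eps=\mathcal{O}(\sqrt\eps)$ on the inner edge of the boundary strip. On the rest of $\Omega$ we can therefore double variables with the quadratic penalty alone, and the two gradient terms cancel exactly.

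The idea of localizing at distance $\sqrt\eps$ from $\partial\Omega$ by means of a function that blows up is taken from \cite{HT}, and the doubling computation is that of \cite{CL}. Barriers that blow up on a sphere go back to Keller \cite{Keller} and Osserman \cite{Osserman}, and are a standard tool for viscous Hamilton--Jacobi equations (see, for instance, \cite{LL,AT}). The contribution of this note is to combine these tools so that the other steps of \cite{HT} become unnecessary.
\end{rem}

\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes notation and records the signs of the solutions. Section \ref{sec:rate} proves the lower bound, then the estimate in the boundary strip, and then Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

From now on, the hypotheses of Theorem \ref{thm:main} are in force, $\eps\in(0,1)$, and $L$ is the Lipschitz constant of $f$ on $\overline\Omega$. Since $Lt-t^2/\sqrt\eps\le L^2\sqrt\eps/4$ for every $t\in\R$, we have
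\begin{equation}\label{e:lip}
|f(x)-f(y)|+2n\sqrt\eps-\frac{|x-y|^2}{\sqrt\eps}\le C_0\sqrt\eps
\quad\text{for } x,y\in\overline\Omega,\qquad C_0:=2n+\frac{L^2}{4}.
\end{equation}

Let $\mathbf n$ be the inner unit normal to $\partial\Omega$. A bounded $\rmC^2$ domain satisfies a uniform interior ball condition \cite[Section 14.6]{GT}: there is $R\in(0,1]$ such that
\begin{equation}\label{e:ball}
B\big(x_0+R\,\mathbf n(x_0),R\big)\subset\Omega\qquad\text{for all }x_0\in\partial\Omega .
\end{equation}
Here $B(z,r)$ is the open ball with center $z$ and radius $r$.

The meaning of \eqref{eq:PDE0} is as follows. Let $\varphi\in\rmC^1(\R^n)$, and take extrema relative to $\overline\Omega$. If $u-\varphi$ has a local maximum at $y\in\Omega$, then $u(y)+|D\varphi(y)|^p\le f(y)$ (the \emph{subsolution test}). If $u-\varphi$ has a local minimum at $y\in\overline\Omega$, then $u(y)+|D\varphi(y)|^p\ge f(y)$ (the \emph{supersolution test}).

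\begin{lem}\label{lem:sign}
We have $u^\eps\ge0$ in $\Omega$ and $0\le u\le f$ on $\overline\Omega$. In particular, $u=0$ on $\partial\Omega$.
\end{lem}

\begin{proof}
Because $u^\eps$ blows up at $\partial\Omega$, it attains its minimum in $\Omega$, and at that point $u^\eps=f+\eps\Delta u^\eps\ge0$. At a minimum point of $u$ on $\overline\Omega$, the supersolution test with $\varphi=0$ gives $u\ge f\ge 0$.

Now fix $x\in\Omega$, and let $y_k$ maximize $u(y)-k|y-x|^2$ over $\overline\Omega$. Since $u$ is bounded, $y_k\to x$ as $k\to\infty$. For large $k$, the subsolution test gives $u(x)\le u(y_k)\le f(y_k)$. Hence $u\le f$ in $\Omega$, and on $\overline\Omega$ by continuity.
\end{proof}

\section{Rate of convergence}\label{sec:rate}

\subsection{The lower bound}

\begin{thm}\label{thm:lower}
We have $u-u^\eps\le C_0\sqrt\eps$ in $\Omega$.
\end{thm}

\begin{proof}
Since $u^\eps$ blows up at $\partial\Omega$, the function
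\[
\Phi(x,y)=u(y)-u^\eps(x)-\frac{|x-y|^2}{\sqrt\eps}
\]
attains its maximum over $\Omega\times\overline\Omega$ at some $(\bar x,\bar y)$. If $\bar y\in\partial\Omega$, then $\Phi(\bar x,\bar y)\le0$ by Lemma \ref{lem:sign}. If $\bar y\in\Omega$, put $\xi=2(\bar y-\bar x)/\sqrt\eps$. Maximality in $x$ gives $Du^\eps(\bar x)=\xi$ and $\Delta u^\eps(\bar x)\ge-2n/\sqrt\eps$. The equation at $\bar x$ and the subsolution test at $\bar y$ then yield
\[
u^\eps(\bar x)+|\xi|^p\ge f(\bar x)-2n\sqrt\eps,\qquad u(\bar y)+|\xi|^p\le f(\bar y).
\]
Subtracting and using \eqref{e:lip}, we get $\Phi(\bar x,\bar y)\le C_0\sqrt\eps$. In both cases, $u(x)-u^\eps(x)=\Phi(x,x)\le C_0\sqrt\eps$ for all $x\in\Omega$.
\end{proof}

\subsection{The boundary strip}
Define
\[
N=(n+2)(\alpha+1),\qquad \Psi(y)=\int_{1-|y|^2}^1\frac{dt}{t^{\alpha+1}}\quad\text{for }|y|<1 .
\]
The function $\Psi$ is smooth and nonnegative. Since $\alpha\ge0$, it tends to $+\infty$ as $|y|\to1$.

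\begin{lem}\label{lem:barrier}
Suppose that $\overline{B(z,r)}\subset\Omega$, and let $\lambda=(N\eps/r)^{\alpha+1}$. Then
\[
u^\eps(x)\le\max_{\overline{B(z,r)}}f+\frac{2n\lambda\eps}{r}+\lambda r\,\Psi\Big(\frac{x-z}{r}\Big)\qquad\text{for }x\in B(z,r).
\]
\end{lem}

\begin{proof}
Write $s=1-|y|^2$. Then $D\Psi=2s^{-\alpha-1}y$. As $1<p\le2$ and $|y|<1$, we have
\[
|D\Psi|^p=2^p|y|^ps^{-\alpha-2}\ge2|y|^2s^{-\alpha-2}.
\]
The mean value theorem on $[s,1]$ gives $s^{-\alpha-1}\le1+(\alpha+1)|y|^2s^{-\alpha-2}$. Therefore
\[
\Delta\Psi=2ns^{-\alpha-1}+4(\alpha+1)|y|^2s^{-\alpha-2}\le 2n+2N|y|^2s^{-\alpha-2}\le2n+N|D\Psi|^p .
\]
Let $w(x)=\lambda r\,\Psi((x-z)/r)$. Multiplying the last inequality by $\lambda\eps/r$ and using $N\eps/r=\lambda^{p-1}$, we obtain
\[
\eps\Delta w-|Dw|^p\le\frac{2n\lambda\eps}{r}\qquad\text{in }B(z,r).
\]
On $B(z,r)$, the function $u^\eps$ is bounded, while $w$ blows up at the boundary. So $u^\eps-w$ attains its maximum at some $\bar x\in B(z,r)$, where $Du^\eps=Dw$ and $\Delta u^\eps\le\Delta w$. Since $w\ge0$,
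\[
\max_{B(z,r)}(u^\eps-w)\le u^\eps(\bar x)\le f(\bar x)+\eps\Delta w(\bar x)-|Dw(\bar x)|^p\le f(\bar x)+\frac{2n\lambda\eps}{r}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:strip}
Let $\delta=R\sqrt\eps$. There is a constant $C_1=C_1(n,p,L,R)$ such that
\begin{equation}\label{e:strip}
u^\eps(x)\le C_1\sqrt\eps+2^\alpha(N\eps)^{\alpha+1}\int_{d(x)}^{\delta}\frac{dt}{t^{\alpha+1}}\qquad\text{for all $x\in\Omega$ with }d(x)\le\delta .
\end{equation}
\end{lem}

\begin{proof}
Write $d=d(x)$ and let $x_0\in\partial\Omega$ be a point nearest to $x$, so that $x=x_0+d\,\mathbf n(x_0)$. Take
\[
r=\frac\delta2,\qquad z=x_0+\Big(r+\frac d2\Big)\mathbf n(x_0).
\]
Since $r+d/2\le\delta\le R$, condition \eqref{e:ball} gives $\overline{B(z,r)}\subset B(z,r+d/2)\subset\Omega$. Moreover, $|x-z|=r-d/2<r$, so Lemma \ref{lem:barrier} applies at $x$. We estimate its three terms.

Every point of $\overline{B(z,r)}$ is within distance $3r$ of $x_0$, and $f(x_0)=0$. Thus $f\le3Lr\le\frac32L\sqrt\eps$ on this ball. Next, $\eps/r=2\sqrt\eps/R$ and $\eps<1$, so
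\[
\frac{2n\lambda\eps}{r}\le\frac{4n}{R}\Big(\frac{2N}{R}\Big)^{\alpha+1}\sqrt\eps .
\]
Finally, $1-|x-z|^2/r^2\ge1-|x-z|/r=d/\delta$, and hence
\[
\lambda r\,\Psi\Big(\frac{x-z}{r}\Big)\le\lambda r\int_{d/\delta}^1\frac{dt}{t^{\alpha+1}}
=\lambda r\delta^\alpha\int_d^\delta\frac{dt}{t^{\alpha+1}}
=2^\alpha(N\eps)^{\alpha+1}\int_d^\delta\frac{dt}{t^{\alpha+1}}.\qedhere
\]
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Theorem \ref{thm:lower}, only the upper bound remains. Let $\delta=R\sqrt\eps<1$.

Suppose first that $d(x)\le\delta$. The integral in \eqref{e:strip} is at most $\alpha^{-1}d(x)^{-\alpha}$ if $p<2$, and at most $|\log d(x)|$ if $p=2$. Since $u\ge0$, the upper bound at $x$ follows from \eqref{e:strip}.

It remains to consider the compact set $K=\{x\in\Omega:d(x)\ge\delta\}$. Let $(\bar x,\bar y)$ maximize
\[
\Phi(x,y)=u^\eps(x)-u(y)-\frac{|x-y|^2}{\sqrt\eps}
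\]
over $K\times\overline\Omega$. If $d(\bar x)=\delta$, the integral in \eqref{e:strip} vanishes at $\bar x$, and so $\Phi(\bar x,\bar y)\le u^\eps(\bar x)\le C_1\sqrt\eps$.

If $d(\bar x)>\delta$, then $\bar x$ is an interior point of $K$. With $\xi=2(\bar x-\bar y)/\sqrt\eps$, we have $Du^\eps(\bar x)=\xi$ and $\Delta u^\eps(\bar x)\le2n/\sqrt\eps$. The equation at $\bar x$ and the supersolution test at $\bar y$, which is valid on all of $\overline\Omega$, yield
\[
u^\eps(\bar x)+|\xi|^p\le f(\bar x)+2n\sqrt\eps,\qquad u(\bar y)+|\xi|^p\ge f(\bar y).
\]
Subtracting and using \eqref{e:lip}, we get $\Phi(\bar x,\bar y)\le C_0\sqrt\eps$. In both cases,
\begin{equation}\label{e:interior}
u^\eps(x)-u(x)=\Phi(x,x)\le\max\{C_0,C_1\}\sqrt\eps\qquad\text{for all }x\in K.
\end{equation}
This completes the proof.
\end{proof}

\begin{rem}
In \cite{HT}, the letter $d$ denotes a $\rmC^2$ function that agrees with the distance to $\partial\Omega$ in a collar of fixed width. If $R$ is chosen smaller than that width, the two functions agree wherever \eqref{e:strip} is used, and \eqref{e:interior} has no singular term. So Theorem \ref{thm:main} also holds with that convention.
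\end{rem}

\begin{rem}
The convexity of the Hamiltonian played no role. Replace $|\xi|^p$ in both equations by a continuous function $H(\xi)$ with $H(0)=0$ and $H(\xi)\ge|\xi|^p$. The same proof then gives the estimates of Theorem \ref{thm:main}, with the same constants, for any large solution $u^\eps\in\rmC^2(\Omega)$ and any state-constraint solution $u\in\rmC(\overline\Omega)$. Indeed, Lemma \ref{lem:sign} uses only $H\ge H(0)=0$, Lemma \ref{lem:barrier} uses only $H(Dw)\ge|Dw|^p$, and $H(\xi)$ cancels in both doubling arguments.
\end{rem}

\end{document}
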